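\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\lr}{\leftrightarrow}

\title{\bf A short proof of the triangle differential inequality\\ for percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hutchcroft's lower bound on the derivative of the percolation susceptibility in terms of the triangle diagram, on all unimodular transitive weighted graphs. We use the Harris inequality to replace a sum over a cluster by a sum over a single path. This removes the four-point tree-graph bound and the comparison of diagrams from the original argument, and with them all Fourier analysis and operator theory. The original statement needs a correction for $\beta<1/3$, where we find the optimal replacement. The same proof improves the dependence on the triangle diagram from $\nabla^2$ to $\nabla\log\nabla$.
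\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{A differential inequality for the susceptibility}

The \emph{triangle condition} of Aizenman and Newman \cite{AN} reduces the computation of several percolation critical exponents to the convergence of one sum \cite{AN,BA}. Hara and Slade \cite{HS} verified it in high dimensions. The classical reduction loses very large constants when the sum is large, which makes it unsuitable at the upper-critical dimension, where the sum should diverge slowly. Hutchcroft \cite{H} overcame this with a differential inequality that loses only the square of the triangle diagram, and applied it to hierarchical and Euclidean long-range models \cite{H,H2}. The purpose of this paper is to give a simpler proof of that inequality.

Let $G=(V,E,J)$ be a \textbf{weighted graph}, that is, a countable graph with a weight $J_e\geq0$ on each edge. We take $G$ to be connected and \textbf{transitive} under its weight-preserving automorphisms, and fix a vertex $o$. An oriented edge $e$ has tail $e^-$ and head $e^+$, and $E_v^\to$ is the set of oriented edges with tail $v$. We call $G$ \textbf{normalised} if $\sum_{e\in E_o^\to}J_e=1$, and \textbf{unimodular} if the \textbf{mass-transport principle} $\sum_vF(o,v)=\sum_vF(v,o)$ holds for all automorphism-invariant $F:V^2\to[0,\infty]$.

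Under $\P_\beta$ the edges are open independently, with probabilities $1-e^{-\beta J_e}$. Let $K$ be the cluster of $o$ and let $\beta_c$ be the critical parameter, with $\beta_c=\infty$ if $G$ is finite. The \textbf{two-point matrix}, the \textbf{susceptibility} and the \textbf{triangle diagram} are
\[
T_\beta(x,y)=\P_\beta(x\lr y),\qquad
\chi_\beta=\E_\beta|K|,\qquad
\nabla_\beta=T_\beta^3(o,o),
\]
where powers of $T_\beta$ are matrix powers. Sharpness of the phase transition \cite{AB,DT} states that $\chi_\beta<\infty$ for $\beta<\beta_c$, in which case $1\leq\nabla_\beta\leq\chi_\beta^2<\infty$.

\begin{theorem}\label{thm:main}
On every connected, normalised, unimodular, transitive weighted graph, and for all $0<\beta<\beta_c$,
\begin{equation}\label{eq:main}
\frac{d\chi_\beta}{d\beta}\geq
\frac{\chi_\beta(\chi_\beta-\nabla_\beta)}{\max\{3\beta^2,\beta\}\,\nabla_\beta^2}
\end{equation}
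and
\begin{equation}\label{eq:square}
\frac{d\chi_\beta}{d\beta}\geq
\frac{(\chi_\beta-\nabla_\beta)_+^2}{2\beta^2\nabla_\beta^2}.
\end{equation}
\end{theorem}

For $\beta\geq1/3$, the inequality \eqref{eq:main} is exactly \cite[Theorem 1.1]{H}, with the same hypotheses and constant.

\begin{remark}
In \cite{H} the denominator is stated as $3\beta^2\nabla_\beta^2$ for all $\beta<\beta_c$. That statement is false for each $\beta<1/3$, and for these $\beta$ the factor $\max\{3\beta^2,\beta\}=\beta$ in \eqref{eq:main} is best possible; see Remark~\ref{rem:tree}. The discrepancy arises when equations (2.4) and (2.5) of \cite{H} are combined, since they produce the numerator $(\chi_\beta-\nabla_\beta)_+^2$. Thus the argument given there yields \eqref{eq:square} with $3$ in place of $2$, and the conclusions about critical exponents are unaffected. Theorem~\ref{thm:main} contains both the inequality that argument yields and the stated inequality, at every $\beta$ for which the latter is true in general.
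\end{remark}

Later lower bounds of a related kind include those of Duminil-Copin, Markar, Panis and Slade \cite{DMPS}, which have an additive open-triangle error, and those of Panis and Schapira \cite{PS}, which are applied on $\mathbb Z^d$ with $d>6$ under a pointwise hypothesis on the two-point function. We know of no other derivation of the inequality of \cite{H}.

\subsection{Better dependence on the triangle diagram}

With a few more lines, our proof shows that one of the two factors of $\nabla_\beta$ can be replaced by a logarithm.

\begin{theorem}\label{thm:log}
In the setting of Theorem~\ref{thm:main}, if $\chi_\beta\geq2\nabla_\beta$ then
\[
\frac{d\chi_\beta}{d\beta}\geq\frac{\chi_\beta^2}{8\beta\nabla_\beta\log(6\nabla_\beta)}.
\]
\end{theorem}

Up to an iterated logarithm, this halves the exponent $2\alpha$ in the susceptibility bound of \cite[Corollary 1.6]{H}. Below, $\preceq$ denotes an inequality up to a constant factor as $\varepsilon\downarrow0$.

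\begin{corollary}\label{cor:log}
In the setting of Theorem~\ref{thm:main}, suppose that $\beta_c<\infty$ and that $\nabla_{\beta_c-\varepsilon}\preceq(\log\frac1\varepsilon)^\alpha$ for some $\alpha>0$. Then
\[
\chi_{\beta_c-\varepsilon}\preceq\frac1\varepsilon\Bigl(\log\frac1\varepsilon\Bigr)^{\alpha}\log\log\frac1\varepsilon.
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:log} given Theorem~\ref{thm:log}]
The mean-field bound $1/\varepsilon\preceq\chi_{\beta_c-\varepsilon}$ of \cite{AN} shows that $\chi_\beta\geq2\nabla_\beta$ near $\beta_c$. There we have $-\frac{d}{d\beta}\chi_\beta^{-1}\geq(8\beta\nabla_\beta\log(6\nabla_\beta))^{-1}$, and it suffices to integrate over $[\beta_c-\varepsilon,\beta_c-\varepsilon/2]$.
\end{proof}

\subsection{About the proof}

From now on we fix $G$ and $\beta$ as in Theorem~\ref{thm:main}, drop the subscript $\beta$, and write $\chi'$ for the derivative. (The proof bounds the lower right derivative, so differentiability is never used.) We say that $v\lr w$ \textbf{off} $S$ if some open path from $v$ to $w$ has no vertex in $S$. For $S\subseteq V$ and $v\in V$, set
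\[
h(S,v)=\sum_{u\in S}T(u,v)
\qquad\text{and}\qquad
g(S,v)=\sum_{w\notin S}\P\bigl(v\lr w\text{ off }S\setminus\{v\}\bigr).
\]
The first quantity measures how dense $S$ is around $v$, and the second how easy it is to escape from $S$ at $v$. We abbreviate $h=h(K,o)$ and $g=g(K,o)$. Then $h$ is an increasing function of the configuration, $g$ is a decreasing one, and
\begin{equation}\label{eq:trivial}
h\geq1,\qquad g\geq0,\qquad h+g\leq\sum_{w\in V}T(o,w)=\chi.
\end{equation}
We work under the \textbf{size-biased measure}, the probability measure on pairs $(\omega,x)$ of a configuration and a vertex given by
\[
\hE[f(\omega,x)]=\frac1\chi\,\E\sum_{x\in K}f(\omega,x).
\]
Both theorems follow from two propositions.

\begin{prop}\label{prop:exit}
We have $\hE[h(1+g)]\geq\chi$, \ $\chi\hE[g]\leq\beta\chi'$, \ and \ $\chi-1\leq\beta\chi$.
\end{prop}

\begin{prop}\label{prop:path}
There is a random variable $H=H(\omega,x)\geq0$ such that
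\begin{enumerate}
\item[\textup{(i)}] $\hE[hF]\leq\hE[HF]$ for every bounded, measurable, decreasing function $F(\omega)\geq0$, and
\item[\textup{(ii)}] $\hE[H^n]\leq n!\,\nabla^n$ for every $n\geq1$.
\end{enumerate}
\end{prop}

Proposition~\ref{prop:exit} is a version of the last-exit argument of \cite[Lemma 2.1]{H}, which has older relatives for random walk \cite[Chapter 3]{L} and self-avoiding walk \cite[Section 1.5]{MS}. In our notation, the proof in \cite{H} next applies Cauchy--Schwarz to $\hE[hg]$, and so needs the second moment of $h$. This involves four-point connection probabilities and leads to the diagram $\sum_zT^2(o,z)^3$. Bounding that diagram by $\nabla^2$ is the hardest step of \cite{H}. It is done by Fourier analysis on abelian groups, and in general by Ando's inequality for Hadamard products and the trace on a von Neumann algebra.

The new observation is that the second moment of $h$ is not needed. Since $g$ is decreasing, we can fix one open path from $o$ to $x$ and average $h$ over the rest of the configuration \emph{before} applying Cauchy--Schwarz. What remains is a sum $H$ along a path, whose moments are easy to bound because the points of a path are linearly ordered. Conditioning on the first open path in a fixed order is a familiar device in percolation, and the moment computation is that of Khas'minskii's lemma \cite{Kh}, with the BK inequality in place of the Markov property.

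\section{Derivation of the differential inequality}\label{sec:proof}

We use three standard facts about product measures; see \cite[Chapter 2]{G}. The \textbf{Harris inequality} says that $\E[XY]\leq\E[X]\E[Y]$ for bounded $X$ increasing and $Y$ decreasing. The \textbf{BK inequality} implies that, given finitely many families of finite paths, the probability of finding edge-disjoint open paths, one from each family, is at most the product of the probabilities that each family contains an open path. Finally, \textbf{Russo's formula}, in its infinite-volume form \cite[(2.28)]{G}, bounds the lower right derivative of $\P(o\lr w)$ from below by the expected total weight of the closed edges whose opening would create this connection. Summing over $w$ with Fatou's lemma gives
\begin{equation}\label{eq:russo}
\chi'\geq\sum_{v,w\in V}\sum_{e\in E_v^\to}J_e\,\P\bigl(v\in K,\ e^+\lr w\text{ off }K\bigr).
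\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:exit}]
Let $\varphi(S,v)\geq0$ be automorphism-invariant, and write $K_v$ for the cluster of $v$. Mass transport with $F(u,v)=\E[\one(u\lr v)\varphi(K_v,v)]$ gives
\begin{equation}\label{eq:reroot}
\E\sum_{v\in K}\varphi(K,v)=\E\bigl[|K|\varphi(K,o)\bigr]=\chi\,\hE[\varphi(K,o)].
\end{equation}

Let $S$ be finite, $u\in S$ and $w\notin S$. Cutting a simple open path from $u$ to $w$ at its last vertex in $S$ and using BK, we get
\[
T(u,w)\leq\sum_{v\in S}T(u,v)\,\P\bigl(v\lr w\text{ off }S\setminus\{v\}\bigr).
\]
Sum over $w\notin S$ and add $\sum_{v\in S}T(u,v)$ to both sides, so that the left side becomes $\chi$. Summing over $u\in S$ then gives
\[
\chi|S|\leq\sum_{v\in S}h(S,v)\bigl(1+g(S,v)\bigr).
\]
The first claim follows by setting $S=K$, taking expectations and using \eqref{eq:reroot}.

Next let $v\in S$. Splitting off the first edge of a path that escapes from $S$ at $v$, and using $1-e^{-\beta J_e}\leq\beta J_e$, we get
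\begin{equation}\label{eq:firstedge}
g(S,v)\leq\beta\sum_{w\in V}\sum_{e\in E_v^\to}J_e\,\P(e^+\lr w\text{ off }S).
\end{equation}
The event $\{K=S\}$ depends only on edges touching $S$, so it is independent of all connections off $S$. Hence \eqref{eq:russo} and \eqref{eq:firstedge} give $\E\sum_{v\in K}g(K,v)\leq\beta\chi'$, which by \eqref{eq:reroot} is the second claim. The third follows from \eqref{eq:firstedge} with $S=\{o\}$, since $g(\{o\},o)=\chi-1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Enumerate the countably many finite simple paths starting at $o$, including the path of length zero. Given $(\omega,x)$ with $x\in K$, let $\Gamma$ be the first open path in this list that ends at $x$. Define $H=H(\Gamma)$, where
\[
H(\gamma)=\sum_{z\in\gamma}T^2(z,o)
\]
and the sum is over the vertices of $\gamma$.

(i) Fix a path $\gamma$ in the list that is open with positive probability, and let $\P_\gamma$ be $\P$ conditioned on $\gamma$ being open. This is again a product measure. Every $u\in K$ is joined to some vertex of $\gamma$ by an open path that uses no edge of $\gamma$. Therefore $\P_\gamma(u\in K)\leq\sum_{z\in\gamma}T(z,u)$, and
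\[
\E_\gamma[h]=\sum_{u\in V}\P_\gamma(u\in K)\,T(u,o)\leq H(\gamma).
\]
Let $A_\gamma$ be the event that no earlier path with the same endpoint as $\gamma$ is open. The function $\one_{A_\gamma}F$ is decreasing and $h$ is increasing, so the Harris inequality gives
\[
\E_\gamma[\one_{A_\gamma}Fh]\leq H(\gamma)\,\E_\gamma[\one_{A_\gamma}F].
\]
After multiplication by $\P(\gamma\text{ open})/\chi$, this reads $\hE[\one(\Gamma=\gamma)hF]\leq\hE[\one(\Gamma=\gamma)HF]$. Summing over $\gamma$ proves (i).

(ii) We first recall a consequence of the positive semidefiniteness of $T$ \cite[Lemma 3.3]{AN}. With $C$ running over all clusters, we have $T^3(y,z)=\E\sum_Ch(C,y)h(C,z)$. The inequality $2ab\leq a^2+b^2$ and transitivity thus give
\begin{equation}\label{eq:opentriangle}
T^3(y,o)\leq\tfrac12\bigl(T^3(y,y)+T^3(o,o)\bigr)=\nabla\qquad\text{for all }y\in V.
\end{equation}
Put $z_0=o$. By BK, the $\hP$-probability that $z_1,\ldots,z_n$ lie on $\Gamma$ in this order, with ties allowed, is at most
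\[
\frac1\chi\sum_{x\in V}T(z_0,z_1)\cdots T(z_{n-1},z_n)T(z_n,x)=\prod_{i=1}^nT(z_{i-1},z_i).
\]
Expanding $H^n$ and sorting the $n$ vertices along $\Gamma$, we obtain
\[
\hE[H^n]\leq n!\sum_{z_1,\ldots,z_n}\ \prod_{i=1}^nT(z_{i-1},z_i)\,T^2(z_i,o).
\]
The sum over $z_n$ contributes $T^3(z_{n-1},o)\leq\nabla$ by \eqref{eq:opentriangle}. Summing over $z_{n-1},\ldots,z_1$ in the same way proves (ii).
\end{proof}

Taking $F=1$ and $n=1$ in Proposition~\ref{prop:path} shows that $\hE[h]\leq\nabla$. Proposition~\ref{prop:exit} and the choice $F=g$ then give
\begin{equation}\label{eq:key}
D:=\chi-\nabla\leq\hE[hg]\leq\hE[Hg].
\end{equation}

\begin{proof}[Proof of \eqref{eq:square}, and of \eqref{eq:main} when $\beta\nabla\geq1$]
Since $\chi'\geq0$, we may assume that $D>0$. We have $g\leq\chi-1\leq\beta\chi$, so \eqref{eq:key} and Cauchy--Schwarz yield
\[
D^2\leq\hE[H^2]\,\hE[g^2]\leq2\nabla^2\cdot\beta\chi\hE[g]\leq2\beta^2\nabla^2\chi'.
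\]
This is \eqref{eq:square}, for every $\beta$. Since $h\leq\chi$, \eqref{eq:key} also gives $D\leq\chi\hE[g]\leq\beta\chi'$. Consequently
\[
\chi D=D^2+\nabla D\leq(2\beta^2\nabla^2+\beta\nabla)\chi',
\]
and the right side is at most $3\beta^2\nabla^2\chi'$ when $\beta\nabla\geq1$.
\end{proof}

This covers all $\beta\geq1$. It therefore covers a left neighbourhood of $\beta_c$, since comparison with a branching process shows that $\beta_c>1$.

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Proposition~\ref{prop:path}(ii) implies that $\hE[e^{H/(2\nabla)}]\leq2$. Let $\lambda=2\nabla\log(6\nabla)$. Since $t_+\leq e^{t-1}$ for all real $t$,
\[
\hE[(H-\lambda)_+]\leq\frac{2\nabla}{e}\,\hE\bigl[e^{(H-\lambda)/(2\nabla)}\bigr]\leq\frac{2}{3e}<\frac14.
\]
Inserting $Hg\leq\lambda g+\chi(H-\lambda)_+$ into \eqref{eq:key} gives $\chi/2\leq\lambda\hE[g]+\chi/4$. Hence $\beta\chi'\geq\chi\hE[g]\geq\chi^2/(4\lambda)$.
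\end{proof}

\section{Small values of \texorpdfstring{$\beta$}{beta}}

When $\beta\nabla<1$, Section~\ref{sec:proof} already gives $\chi D\leq3\beta\nabla\chi'$, which is \eqref{eq:main} up to a factor of $3$. We now remove this factor. No further input from percolation is required.

\begin{proof}[Proof of \eqref{eq:main} when $\beta\nabla<1$]
Again assume that $D>0$. Put $k=h-1$, $s=\chi-1$, $\delta=\nabla-1$ and $m=\hE[g]$. By \eqref{eq:trivial}, the bound $\hE[h]\leq\nabla$ and \eqref{eq:key},
\[
k,g\geq0,\qquad k+g\leq s,\qquad\hE[k]\leq\delta,\qquad D=s-\delta\leq m+\hE[kg].
\]
In particular $s\leq\delta+m+s\delta$. Also $s\leq\beta\chi<(1+s)/(1+\delta)$, so that $s\delta<1$. Substituting the first of these bounds into itself gives
\[
0<s\leq(1+\delta)(\delta+m)+s\delta^2\leq(2+\delta)(\delta+m).
\]
Now take expectations in
\[
(\delta+m)^2kg=(k+g)(m^2k+\delta^2g)-(mk-\delta g)^2\leq s(m^2k+\delta^2g)
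\]
to obtain $\hE[kg]\leq s\delta m/(\delta+m)\leq\delta(2+\delta)m$. Thus $D\leq(1+\delta)^2m=\nabla^2m$, and so $\chi D\leq\beta\nabla^2\chi'$ by Proposition~\ref{prop:exit}. Theorem~\ref{thm:main} is now proved in all cases.
\end{proof}

\begin{remark}\label{rem:tree}
Fix $0<\beta<1$ and give each edge of the $d$-regular tree the weight $1/d$. This is a Cayley graph, so it is unimodular. With $p=1-e^{-\beta/d}$ we have
\[
\chi=\frac{1+p}{1-(d-1)p},\qquad
\chi'=\frac{1-p}{(1-(d-1)p)^2},\qquad
1\leq\nabla\leq1+2p\chi^2,
\]
where the last bound holds because $T(x,y)\leq p$ for $x\neq y$. As $d\to\infty$ these three quantities tend to $(1-\beta)^{-1}$, $(1-\beta)^{-2}$ and $1$, so
\[
\frac{\chi(\chi-\nabla)}{\nabla^2\chi'}\longrightarrow\beta.
\]
An inequality $\chi'\geq\chi(\chi-\nabla)/(c(\beta)\nabla^2)$ with $c(\beta)>0$ can therefore hold on all these trees only if $c(\beta)\geq\beta$. For $\beta<1/3$ this rules out $c(\beta)=3\beta^2$ and shows that the factor in \eqref{eq:main} is optimal.
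\end{remark}

\end{document}
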